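\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Superdiffusivity on the Manhattan lattice]{A short proof of superdiffusivity on the randomly-oriented Manhattan lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bounds of Ledger, T\'oth and Valk\'o for random walk on the randomly-oriented Manhattan lattice in dimensions two and three. It uses the Cauchy--Schwarz inequality and two textbook estimates for simple random walk, and needs no Fourier analysis or variational formula. A separate argument shows that in the plane the maximal displacement up to time $t$ has second moment at least $ct^{4/3}$.
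\end{abstract}

\maketitle

\section{Introduction, notation and results}

Attach an independent fair sign to each axis-parallel line of $\Z^d$, and write $\omega_i(x)\in\{-1,1\}$ for the sign of the line through $x$ parallel to $e_i$. A walker starts at the origin and carries $d$ Poisson clocks of rate one, independent of each other and of $\omega$. When the $i$th clock rings, it moves from its position $x$ to $x+\omega_i(x)e_i$. Let $X_t=(X^1_t,\dots,X^d_t)$ be the position at time $t$, and put
\[
E(t):=\E|X_t|^2,\qquad \wh E(\lambda):=\int_0^\infty e^{-\lambda t}E(t)\,dt,
\]
where $\E$ averages over both the signs and the clocks.

The planar walk goes back to Redner \cite{Red}, who predicted displacements of order $t^{2/3}$. Superdiffusivity was established by Ledger, T\'oth and Valk\'o with the resolvent method of \cite{KO,LQSY,TTV,TV}. The purpose of this note is to give a simpler proof of their theorem.

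\begin{thm}[\cite{LTV}]\label{main}
For some constants $c,C,\lambda_0\in(0,\infty)$ and every $\lambda\in(0,\lambda_0)$,
\[
\begin{array}{cl}
c\lambda^{-9/4}\le \wh E(\lambda)\le C\lambda^{-5/2} & \text{when } d=2,\\[3pt]
c\lambda^{-2}\log\log(\lambda^{-1})\le \wh E(\lambda)\le C\lambda^{-2}\log(\lambda^{-1}) & \text{when } d=3.
\end{array}
\]
\end{thm}

For $d=3$, Nguyen \cite{Ngu} has since shown that $\lambda^2\wh E(\lambda)$ has order $\sqrt{\log\lambda^{-1}}$ up to powers of $\log\log\lambda^{-1}$, by a much longer recursion through the chaos expansion. Bou-Rabee and Peres \cite{BP} have proved that the planar walk is transient. Both papers work with Fourier transforms of polynomials in the signs.

From \cite{LTV} we keep the resolvent, the use of a test function linear in the signs, and the idea of the upper bound. The gain is in the lower bound. In \cite{LTV} one computes the action of the symmetric part of the generator on quadratic polynomials, diagonalises it by a double Fourier transform, optimises a variational formula and estimates the resulting singular integrals. Here these steps are replaced by a single covariance identity, Lemma \ref{cov}, which also gives the upper bound. We apply it to sums of signs over nested boxes, in the spirit of the cutset criterion of Nash-Williams \cite{NW}. What remains is to count common points of two faces and, for $d=3$, to sum a telescoping series.

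The last section, which is not needed for Theorem \ref{main}, gives a different argument in the plane. It yields two bounds that appear to be new.

\begin{thm}\label{fixed}
Let $d=2$. There is $c>0$ such that for all $t\ge1$,
\[
\E\sup_{s\le t}|X_s|^2\ge ct^{4/3}\qquad\text{and}\qquad E(t)\ge ct^{5/4}.
\]
\end{thm}

The first bound has Redner's exponent, though it concerns the running maximum rather than $E(t)$. The second was obtained in \cite{LTV} only after averaging in time.

\subsection*{Notation and plan of the proof}

Fix $d\in\{2,3\}$ and $0<\lambda\le1$. The letters $c,C$ denote positive absolute constants that may change from line to line. Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of the real space $L^2$ of functions of $\omega$. Translation by $x$ is the unitary operator $T_x$ on $L^2$ that substitutes $\omega_j(y+x)$ for every $\omega_j(y)$. We abbreviate
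\[
\omega_i:=\omega_i(0),\qquad T_i:=T_{e_i},\qquad \nabla_i:=T_i-I,\qquad S:=-\frac12\sum_{i=1}^d\nabla_i^*\nabla_i .
\]
Signs are constant along lines, so $T_i$ commutes with multiplication by $\omega_i$.

Let $Z$ be simple random walk on $\Z^d$, jumping to each neighbour at rate $1/2$, and set
\[
g(x):=\int_0^\infty e^{-\lambda t}\,\Prob(Z_t=x)\,dt,\qquad \gamma(n):=g(ne_1)=\gamma(-n).
\]
We quote two standard estimates \cite[Chapters 2 and 4]{LL}. The first is $\Prob(Z^1_t=0)\le C(1+t)^{-1/2}$. As the coordinates of $Z$ are independent, it gives
\begin{equation}\label{K}
K:=\sum_{n\in\Z}\gamma(n)=\int_0^\infty e^{-\lambda t}\,\Prob(Z^1_t=0)^{d-1}dt\le
\begin{cases}C\lambda^{-1/2},& d=2,\\ C\log(2/\lambda),& d=3.\end{cases}
\end{equation}
The second is the bound $C/(1+|x|)$ on the Green function of $\Z^3$, which gives
\begin{equation}\label{green}
\gamma(n)\le \frac{C}{1+|n|}\qquad\text{when } d=3.
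\end{equation}

Since $e^{tS}=\sum_x\Prob(Z_t=x)T_x$, we have $(\lambda-S)^{-1}=\sum_xg(x)T_x$, as in \cite{TTV}. Define the norms
\begin{align*}
\|\varphi\|_+^2&:=(\varphi,(\lambda-S)\varphi)=\lambda\|\varphi\|^2+\frac12\sum_{i}\|\nabla_i\varphi\|^2,\\
\|\varphi\|_-^2&:=(\varphi,(\lambda-S)^{-1}\varphi)=\sum_{x}g(x)\,(\varphi,T_x\varphi).
\end{align*}
They are translation invariant, and $(\varphi,\psi)\le\|\varphi\|_+\|\psi\|_-$ by Cauchy--Schwarz.

\begin{lem}[Covariance identity]\label{cov}
If $h\in L^2$ does not depend on the signs of the lines parallel to $e_i$, then
\[
\|\omega_ih\|_-^2=\sum_{n\in\Z}\gamma(n)\,(h,T_i^nh).
\]
\end{lem}

\begin{proof}
By independence, $(\omega_ih,T_x(\omega_ih))=\E[\omega_i(0)\omega_i(x)]\,(h,T_xh)$. The first factor is $1$ if $x\in\Z e_i$ and $0$ otherwise, and $g(ne_i)=\gamma(n)$.
\end{proof}

Next let $\zeta$ be an independent exponential time of rate $\lambda$, and put
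\[
f(\omega):=\E[X^1_\zeta\mid\omega],\qquad D:=(f,\omega_1).
\]

\begin{lem}[First-step analysis]\label{step}
We have $\lambda^2\wh E(\lambda)=d(1+2D)$ and $D=\|f\|_+^2$. Moreover, for every $\psi\in L^2$,
\begin{equation}\label{test}
(\psi,\omega_1)\le\sqrt D\,\Big(\|\psi\|_++\sum_i\|\omega_i\nabla_i\psi\|_-\Big).
\end{equation}
\end{lem}

\begin{proof}
A step of the walker along the $i$th line acts on functions of the environment by $\theta_i:=\frac{1+\omega_i}2T_i+\frac{1-\omega_i}2T_i^{-1}$. Since $\nabla_i^*=T_i^{-1}-I$ commutes with $\omega_i$, expanding the products shows that
\begin{equation}\label{parts}
I-\theta_i=\tfrac12\nabla_i^*\nabla_i+\tfrac12\nabla_i^*\,\omega_i(I+T_i).
\end{equation}
In particular $(\psi,\theta_i\varphi)=(\psi,\varphi)$ whenever $\nabla_i\psi=0$, for instance when $\psi=1$ or $\psi=\omega_i$.

Let $v:=\E[(X^1_\zeta)^2\mid\omega]$. Both $f$ and $v$ are bounded, because the number of rings before $\zeta$ is geometric. Conditioning on the first ring gives
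\[
(\lambda+d)f=\sum_i\theta_if+\omega_1,\qquad (\lambda+d)v=\sum_i\theta_iv+1+2\omega_1\theta_1f .
\]
The expectation of the second equation is $\lambda\E v=1+2D$, and $\E v=\lambda\wh E(\lambda)/d$ by symmetry of the coordinates. This proves the first claim.

Pairing the first equation with $\psi$ and using \eqref{parts}, we get
\[
(\psi,\omega_1)=(\psi,(\lambda-S)f)+\frac12\sum_i(\omega_i\nabla_i\psi,\,f+T_if).
\]
For $\psi=f$ each term of the sum equals $(\omega_i,\nabla_i(f^2))=0$, so $D=\|f\|_+^2$. For general $\psi$, Cauchy--Schwarz and $\|T_if\|_+=\|f\|_+=\sqrt D$ give \eqref{test}.
\end{proof}

It therefore suffices to bound $D$. We do this from below in Section \ref{lower}, by choosing $\psi$ in \eqref{test}, and from above in Section \ref{upper}.

\section{Proof of the lower bounds in Theorem \ref{main}}\label{lower}

For an integer $r\ge1$ let $\sigma_r$ be the sum of $\omega_1(y)$ over the box $\{y\in\Z^d: y_1=0,\ |y|_\infty<r\}$. We test against a weighted sum of the $\sigma_r$.

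\begin{lem}[Nested boxes]\label{boxes}
Given $b_1,\dots,b_L\ge0$, put
\[
B:=\sum_{r=1}^Lb_r,\qquad V:=\sum_{r=1}^Lb_r\,r^{(d-1)/2},\qquad Q:=\sum_{1\le r\le s\le L}b_rb_s\,r^{d-2}\,\gamma(s-r).
\]
Then $B^2\le CD\,(\lambda V^2+Q)$.
\end{lem}

\begin{proof}
Take $\psi:=\sum_rb_r\sigma_r$. Each $\sigma_r$ is a sum of $(2r-1)^{d-1}$ independent signs, one of which is $\omega_1$, and it is fixed by $T_1$. Hence
\[
(\psi,\omega_1)=B,\qquad\|\psi\|\le2V,\qquad\nabla_1\psi=0.
\]

Fix $i\ge2$. Shifting the box by $e_i$ adds a face at $y_i=r$ and removes one at $y_i=1-r$. Thus $\nabla_i\sigma_r=\alpha_r-\beta_r$, where $\alpha_r$ and $\beta_r$ are the sums of $\omega_1(y)$ over these two faces. The face of $\alpha_s$, shifted by $ne_i$, meets that of $\alpha_r$ only if $n=r-s$. They then share $(2\min(r,s)-1)^{d-2}$ points. By Lemma \ref{cov},
\[
\Big\|\omega_i\sum_rb_r\alpha_r\Big\|_-^2=\sum_{r,s}b_rb_s\,(2\min(r,s)-1)^{d-2}\,\gamma(r-s)\le4Q .
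\]
The same holds for the $\beta_r$, so $\|\omega_i\nabla_i\psi\|_-\le4\sqrt Q$.

Finally, the $2L$ faces are disjoint and $\gamma(0)\ge1/(\lambda+d)\ge1/4$. Keeping only the terms $r=s$ of $Q$, we find
\[
\|\nabla_i\psi\|^2=2\sum_rb_r^2(2r-1)^{d-2}\le16Q .
\]
So $\|\psi\|_+^2\le C(\lambda V^2+Q)$, and the lemma follows from \eqref{test}.
\end{proof}

\begin{proof}[Proof of the lower bound for $d=2$]
Take $b_r=1$ and $L=\lceil\lambda^{-3/4}\rceil$. Then $B=L$ and $\lambda V^2\le\lambda L^3\le4L\lambda^{-1/2}$, while $Q\le LK\le CL\lambda^{-1/2}$ by \eqref{K}. Lemma \ref{boxes} gives $D\ge cL\lambda^{1/2}\ge c\lambda^{-1/4}$.
\end{proof}

\begin{proof}[Proof of the lower bound for $d=3$]
Take $b_r=1/(rH_r)$, where $H_r=1+\frac12+\dots+\frac1r$, and $L=\lceil\lambda^{-1/2}\rceil$. Then $V\le L$ and $B\ge1$, so $\lambda V^2\le4B$. For $s=r+k-1$ with $k\ge1$ we have $b_s\le2/((r+k)H_r)$, and $\gamma(s-r)\le C/k$ by \eqref{green}. Therefore
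\[
r\sum_{s= r}^Lb_s\,\gamma(s-r)\le\frac C{H_r}\sum_{k\ge1}\Big(\frac1k-\frac1{r+k}\Big)=C ,
\]
and so $Q\le CB$. Since $H_r\le1+\log r$, Lemma \ref{boxes} gives
\[
D\ge cB\ge c\int_1^L\frac{dx}{x(1+\log x)}\ge c\log\big(1+\tfrac12\log\lambda^{-1}\big).\qedhere
\]
\end{proof}

\section{Proof of the upper bounds in Theorem \ref{main}}\label{upper}

Lemma \ref{cov} with $h=1$ says that $\|\omega_1\|_-^2=K$. Hence
\[
D=(f,\omega_1)\le\|f\|_+\|\omega_1\|_-=\sqrt{DK}.
\]
Thus $D\le K$, and \eqref{K} completes the proof of Theorem \ref{main}.\qed

\section{Bounds at a fixed time for $d=2$}

We prove Theorem \ref{fixed} by applying the Cram\'er--Rao argument to a bias in the signs. Perturbing the disorder to bound a variance from below is a familiar idea; see Wehr and Aizenman \cite{WA} for directed polymers.

\begin{lem}\label{CR}
Let $R_t$ be the number of horizontal lines along which the walker has stepped by time $t$. Then $t^2\le\E[(X^1_t)^2]\,\E R_t$.
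\end{lem}

\begin{proof}
Condition on the clocks, and let $N$ be the number of horizontal steps by time $t$. For $|\varepsilon|<1$, change the mean of every horizontal sign to $\varepsilon$, keeping all signs independent. This law is still translation invariant, so by \eqref{parts} each step preserves the law of the environment seen from the walker. Hence $X^1_t$ now has mean $\varepsilon N$.

A given path occurs exactly when the lines it uses have prescribed signs. The bias therefore multiplies its probability by $\prod_\ell(1+\varepsilon\omega_\ell)$, where $\omega_\ell$ runs over the signs of the $R_t$ horizontal lines used. So under the unbiased law,
\[
\E\Big[X^1_t\prod_\ell(1+\varepsilon\omega_\ell)\,\Big|\,\text{clocks}\Big]=\varepsilon N,\qquad
\E\Big[\prod_\ell(1+\varepsilon\omega_\ell)\,\Big|\,\text{clocks}\Big]=1 .
\]
These are identities between polynomials in $\varepsilon$. Put $W:=\sum_\ell\omega_\ell$. Compare the coefficients of $\varepsilon$ in the first identity and of $\varepsilon^2$ in the second, and average over the clocks. This gives $\E[X^1_tW]=t$ and $\E[W^2-R_t]=0$. Now apply Cauchy--Schwarz.
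\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $t\ge1$, $M_t:=\sup_{s\le t}|X_s|$ and $m(t):=(\E M_t^2)^{1/2}$. Since $R_t\le1+2M_t$, Lemma \ref{CR} gives
\begin{equation}\label{self}
t^2\le E(t)\,(1+2m(t)).
\end{equation}
As $E(t)\le m(t)^2$, this forces $m(t)\ge ct^{2/3}$, which is the first bound.

For the second, it is enough by \eqref{self} to show that $m(t)\le Ct^{3/4}$. This follows from Section \ref{upper} by two standard steps (for the first, compare \cite[Lemma 1]{TTV}). The environment seen from the walker is stationary, so $X$ has stationary increments. Averaging $E(t)\le2E(s)+2E(t-s)$ over $s\in[0,t]$ gives
\[
E(t)\le4e\,t^{-1}\wh E(1/t)\le Ct^{3/2}.
\]
Next, $M_{2t}\le|X_t|+\max(M_t,M_t')$, where $M'_t:=\sup_{s\le t}|X_{t+s}-X_t|$ has the law of $M_t$. Hence $m(2t)\le Ct^{3/4}+\sqrt2\,m(t)$. Since $\sqrt2<2^{3/4}$ and $m$ is finite and nondecreasing, iterating along powers of two gives $m(t)\le Ct^{3/4}$.
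\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
A.~Bou-Rabee and Y.~Peres.
\newblock The randomly oriented Manhattan lattice in 2D is transient.
\newblock \texttt{arXiv:2609.07621}, 2026.

\bibitem{KO}
T.~Komorowski and S.~Olla.
\newblock On the superdiffusive behavior of passive tracer with a Gaussian drift.
\newblock \emph{J. Stat. Phys.}, 108:647--668, 2002.

\bibitem{LQSY}
C.~Landim, J.~Quastel, M.~Salmhofer and H.-T.~Yau.
\newblock Superdiffusivity of asymmetric exclusion process in dimensions one and two.
\newblock \emph{Comm. Math. Phys.}, 244:455--481, 2004.

\bibitem{LL}
G.~F.~Lawler and V.~Limic.
\newblock \emph{Random Walk: A Modern Introduction}.
\newblock Cambridge University Press, 2010.

\bibitem{LTV}
S.~Ledger, B.~T\'oth and B.~Valk\'o.
\newblock Random walk on the randomly-oriented Manhattan lattice.
\newblock \emph{Electron. Commun. Probab.}, 23:1--11, 2018. \texttt{arXiv:1802.01558}.

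\bibitem{NW}
C.~St.~J.~A.~Nash-Williams.
\newblock Random walk and electric currents in networks.
\newblock \emph{Proc. Cambridge Philos. Soc.}, 55:181--194, 1959.

\bibitem{Ngu}
T.-M.~Nguyen.
\newblock Superdiffusivity of random walks on the three-dimensional randomly oriented Manhattan lattice.
\newblock \texttt{arXiv:2608.21701}, 2026.

\bibitem{Red}
S.~Redner.
\newblock Superdiffusive transport due to random velocity fields.
\newblock \emph{Physica D}, 38:287--290, 1989.

\bibitem{TTV}
P.~Tarr\`es, B.~T\'oth and B.~Valk\'o.
\newblock Diffusivity bounds for 1D Brownian polymers.
\newblock \emph{Ann. Probab.}, 40:695--713, 2012.

\bibitem{TV}
B.~T\'oth and B.~Valk\'o.
\newblock Superdiffusive bounds on self-repellent Brownian polymers and diffusion in the curl of the Gaussian free field in $d=2$.
\newblock \emph{J. Stat. Phys.}, 147:113--131, 2012.

\bibitem{WA}
J.~Wehr and M.~Aizenman.
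\newblock Fluctuations of extensive functions of quenched random couplings.
\newblock \emph{J. Stat. Phys.}, 60:287--306, 1990.

\end{thebibliography}

\end{document}
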